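\documentclass[11pt]{article}

\usepackage{a4wide, amsmath, amssymb, amsthm, enumitem}
\usepackage[hyperfootnotes=false]{hyperref}

\allowdisplaybreaks[3]
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\dd}{\,\mathrm{d}}
\renewcommand{\d}{\mathrm{d}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\1}{\mathbf{1}}
\newcommand{\s}{\mathfrak{s}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\eps}{\varepsilon}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\var}{\textup{-var}}
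\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\tn}[1]{{\vert\kern-0.25ex\vert\kern-0.25ex\vert #1 \vert\kern-0.25ex\vert\kern-0.25ex\vert}}

\title{A Sharp Fubini Theorem for the Reconstruction Operator}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
  Liu, Pr\"omel and Teichmann showed that Hairer's reconstruction operator commutes with Brownian integration in UMD Besov spaces of modelled distributions. We prove this Fubini formula whenever the weakly defined stochastic integral has bounded paths in a Besov space of modelled distributions. No geometric property of the space is needed, and the existence of the reconstructed integrand is part of the conclusion. We show that a semimartingale~$S$ can replace Brownian motion in this statement if and only if every predictable~$h$ with $\int h^2\dd[S]<\infty$ is $S$-integrable. The formula extends to processes with a drift, up to a sharp threshold of negative regularity. As a consequence, we obtain an It\^o formula for reconstruction with respect to random, time-dependent models.
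\end{abstract}

\section{Introduction}

In the theory of regularity structures~\cite{Hairer2014}, a modelled distribution~$f$ prescribes a local expansion $\Pi_xf(x)$ at every point $x\in\R^d$, and the reconstruction operator~$\cR$ glues these expansions to a single distribution. Young integrals and rough integrals are special cases. When~$f$ is a stochastic integral $H\bullet S$ in an additional time variable, one therefore expects a Fubini formula
\begin{equation}\label{eq:fubini}
  \big\la \cR\big((H\bullet S)_t\big),\psi\big\ra=\big(\la \cR H,\psi\ra\bullet S\big)_t .
\end{equation}

This formula is the main theorem of Liu, Pr\"omel and Teichmann \cite[Theorem~3.3]{LPT}. There $S$ is a Brownian motion and the model is deterministic and constant in time. The homogeneous components of the regularity structure are UMD spaces, and its lowest homogeneity is not an integer. The process $H$ takes values in the Besov space $\cD^\gamma_{p,q}$ of Hairer and Labb\'e~\cite{HL}, with $1<p,q<\infty$, and is stochastically integrable in that space. The proof uses that $\cD^\gamma_{p,q}$ is a UMD space on which $\cR$ is a bounded operator. The same argument can be combined with the weak characterizations of stochastic integrability in \cite{NVW,OV}, or with Yaroslavtsev's integral with respect to general martingales~\cite{Yar}. It still requires one fixed UMD space, which excludes Hairer's original H\"older type spaces as well as models that evolve with the noise.

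The deterministic reconstruction theorem has since been extended considerably, see \cite{CZ,BL,ZK,Hos}. Its relation to It\^o integration is studied in \cite{HP,Bel} and in Kern's stochastic reconstruction theorem~\cite{Kern}. In those works the filtration runs along coordinates of~$\R^d$, and the reconstruction is itself the stochastic integral. A Fubini theorem for two rough integrals is proved in~\cite{CP}. None of these results concerns the interchange~\eqref{eq:fubini}.

Our main result (Theorem~\ref{thm:fubini}) proves~\eqref{eq:fubini} from an assumption on its left-hand side alone: the integral $H\bullet S$, defined by testing in the space variable, has bounded paths in $\cD^\gamma_{p,q}$. The regularity structure and the exponents $\gamma>0$ and $p,q\in[1,\infty]$ are arbitrary. The integrand need not be a modelled distribution. We show that it is automatically coherent of every order below~$\gamma$, so that $\cR H$ exists, and that $\la\cR H,\psi\ra$ is integrable. The integrator may be a cylindrical Brownian motion or any real semimartingale~$S$ such that, for predictable~$h$,
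\begin{equation}\label{eq:Q}
  \int_0^1 h_t^2\dd[S]_t<\infty\ \text{ a.s.}\qquad\Longrightarrow\qquad h\text{ is $S$-integrable}.
\end{equation}
Condition~\eqref{eq:Q} is also necessary (Theorem~\ref{thm:characterization}). Thus the theorem holds for continuous local martingales, for symmetric L\'evy processes and for L\'evy processes with a Gaussian part, and it fails for the compensated Poisson process. Under a first moment assumption it holds for every local martingale (Proposition~\ref{prop:martingale}).

We obtain the Fubini formula from a more general statement which allows a drift (Theorem~\ref{thm:drift}). Suppose that a process of local expansions is coherent of order $\gamma>0$ uniformly in time, and that its drift is coherent of order~$\kappa$ in $\nu$-variation, where $1\le\nu<2$. Then the stochastic integral part of the reconstruction is given by~\eqref{eq:fubini}, provided that
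\begin{equation}\label{eq:threshold}
  (2-\nu)\gamma+\nu\kappa>0 .
\end{equation}
Here $\kappa$ may be negative. The threshold is sharp: in the case of equality, a process without any martingale part can have a Brownian motion as its reconstruction. As an application we derive an It\^o formula for the reconstruction when the model is itself an It\^o process (Theorem~\ref{thm:ito}).

The idea of the proof is to work with the scalar coefficients that measure coherence at each dyadic scale. At the cost of an arbitrarily small loss of regularity, they can be placed in a uniformly convex sequence space, whatever the regularity structure is. Deriving square function bounds for martingales from uniform convexity goes back to Pisier~\cite{Pis}. We show that~\eqref{eq:Q} can replace the martingale property in this argument. Related closedness questions for spaces of stochastic integrals have been studied in mathematical finance, see~\cite{CKS}.

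\medskip
\noindent{\bf Organization of the paper:} Section~\ref{sec:reconstruction} provides the form of the reconstruction theorem that we need. The Fubini type theorems are proved in Section~\ref{sec:integration}, and the necessity of their assumptions in Section~\ref{sec:necessity}. Section~\ref{sec:models} treats time-dependent models.

\medskip
\noindent{\bf Notation:} We fix a scaling $\s\in\{1,2,\dots\}^d$ and set $|\s|:=\sum_i\s_i$, $\|x\|_\s:=\max_i|x_i|^{1/\s_i}$ and $\lambda^{\s}x:=(\lambda^{\s_i}x_i)_i$. Balls $B(x,R)$ refer to $\|\cdot\|_\s$, and $\Lambda_n:=2^{-n\s}\Z^d$ for $n\in\N=\{0,1,\dots\}$. The letter $\K$ always denotes a compact subset of $\R^d$, and $\K_R:=\K+[-R,R]^d$. For functions $\eta$ on $\R^d$ and $\Phi$ on $\R^d\times\R^d$ we write
\[
  \eta^\lambda_x(y):=\lambda^{-|\s|}\eta(\lambda^{-\s}(y-x)),\qquad
  \Phi^{(n)}_x(y,z):=2^{2n|\s|}\Phi\big(2^{n\s}(y-x),2^{n\s}(z-x)\big),
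\]
and $\eta^{(n)}_x:=\eta_x^{2^{-n}}$. The set $\mathcal B^r$ consists of the functions supported in $B(0,1)$ with $\cC^r$-norm at most one.

Processes are indexed by $[0,1]$ and live on a filtered probability space satisfying the usual conditions. Identities between processes hold up to indistinguishability. The $\nu$-variation $\|Y\|_{\nu\var}$ of a path with respect to a seminorm $|\cdot|$ is the supremum of $(\sum_i|Y_{t_{i+1}}-Y_{t_i}|^\nu)^{1/\nu}$ over all partitions. The letter $Z$ denotes an a.s.\ finite random variable with $Z\ge1$, which may change from line to line but never depends on the dyadic scale. For standard facts on semimartingales we refer to~\cite{JS}.

\section{Reconstruction operator and coherent germs}\label{sec:reconstruction}

We recall the setting of \cite{Hairer2014,HL,LPT}. A \emph{regularity structure} $(\mathcal A,T,\mathcal G)$ consists of a locally finite set $\mathcal A\subset\R$ containing~$0$ and having a minimum~$\alpha_0$, a direct sum $T=\bigoplus_{\alpha\in\mathcal A}T_\alpha$ of Banach spaces with $T_0=\R\1$, and a group $\mathcal G$ of linear maps fixing $\1$ such that $\Gamma\tau-\tau\in\bigoplus_{\beta<\alpha}T_\beta$ for $\tau\in T_\alpha$. We write $|\tau|_\alpha$ for the norm of the component of $\tau$ in $T_\alpha$, and $T_\gamma^-:=\bigoplus_{\alpha<\gamma}T_\alpha$.

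Fix an integer $r>|\alpha_0|$. A \emph{model} consists of linear maps $\Pi_x\colon T\to\cD'(\R^d)$ and elements $\Gamma_{x,y}\in\mathcal G$ with $\Gamma_{x,y}\Gamma_{y,z}=\Gamma_{x,z}$ and $\Pi_y=\Pi_x\Gamma_{x,y}$, such that
\[
  |\la\Pi_x\tau,\eta^\lambda_x\ra|\le\|\Pi\|_{\gamma,\K}\,\lambda^\alpha|\tau|_\alpha,\qquad
  |\Gamma_{x,y}\tau|_\beta\le\|\Gamma\|_{\gamma,\K}\,\|x-y\|_\s^{\alpha-\beta}|\tau|_\alpha
\]
with finite constants, for $x,y\in\K$, $\lambda\in(0,1]$, $\eta\in\mathcal B^r$, $\beta<\alpha<\gamma$ and $\tau\in T_\alpha$. For $p,q\in[1,\infty]$, the space $\cD^{\gamma,\loc}_{p,q}$ of \emph{modelled distributions} consists of the strongly measurable $f\colon\R^d\to T^-_\gamma$ such that, for every~$\K$,
\[
  \tn{f}_{\gamma,p,q,\K}:=\sum_{\alpha<\gamma}\big\||f|_\alpha\big\|_{L^p(\K_1)}
  +\sum_{\alpha<\gamma}\bigg\|\frac{\||f(\cdot+h)-\Gamma_{\cdot+h,\cdot}f(\cdot)|_\alpha\|_{L^p(\K)}}{\|h\|_\s^{\gamma-\alpha}}\bigg\|_{L^q(B(0,1),\|h\|_\s^{-|\s|}\d h)}<\infty .
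\]

Following Caravenna and Zambotti~\cite{CZ}, we reconstruct families of distributions that need not come from a modelled distribution. It is convenient to test in the base point as well. A \emph{germ} is thus a distribution $F(y,z)$ on $\R^d\times\R^d$, where $y$ is the base point. Every $f\in L^1_\loc(\R^d;T_\gamma^-)$ defines a germ $\Pi f$ by
\begin{equation}\label{eq:germ}
  \la\Pi f,\Phi\ra:=\int\Pi^\Phi(y)f(y)\dd y,\qquad \Pi^\Phi(y)\tau:=\la\Pi_y\tau,\Phi(y,\cdot)\ra .
\end{equation}
By the model bounds, $\Pi^\Phi\colon\R^d\to(T^-_\gamma)^*$ is norm continuous with compact support.

Given $\gamma$, we fix an integer $m>\max\{r+d,\gamma\}$. Let $\|\cdot\|_m$ be the $L^2$-Sobolev norm of order $m$ on $\R^{2d}$, which dominates the $\cC^r$-norm. Let $\mathcal Z$ be the space of smooth $\Phi$ supported in $[-3,3]^{2d}$ with $\int\Phi(y,z)\dd y=0$ for all~$z$.

\begin{definition}
  For a germ $F$ and $\theta\in\R$ set
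  \begin{gather*}
    \omega_n(F,w):=\sup\big\{|\la F,\Phi^{(n)}_w\ra|\,:\,\Phi\in\mathcal Z,\ \|\Phi\|_m\le1\big\},\\
    |F|_{n,\K}:=\sum_{w\in\Lambda_n\cap\K}2^{-n|\s|}\omega_n(F,w),\qquad
    \|F\|_{\theta,\K}:=\sup_{n\in\N}2^{n\theta}|F|_{n,\K}.
  \end{gather*}
  The germ is \emph{$\theta$-coherent} if $\|F\|_{\theta,\K}<\infty$ for every~$\K$.
\end{definition}

Applying the Gram--Schmidt procedure to a $\cC^\infty$-dense sequence in $\mathcal Z$, we obtain a $\|\cdot\|_m$-orthonormal sequence $(\Phi_i)$ in $\mathcal Z$ whose span is $\cC^\infty$-dense. Hence every germ satisfies
\begin{equation}\label{eq:basis}
  \omega_n(F,w)^2=\sum_{i\in\N}\la F,(\Phi_i)^{(n)}_w\ra^2\in[0,\infty].
\end{equation}
This identity also gives the measurability of the above seminorms for random germs.

Choose a smooth $\rho$ supported in $[-1,1]^d$ with $\sum_{k\in\Z^d}\rho(\cdot-k)=1$, so that $\int\rho=1$. For a germ $F$ we define distributions $\cR_nF$ by
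\[
  \la\cR_nF,\psi\ra:=\big\la F,\ (y,z)\mapsto\rho^{(n)}_z(y)\psi(z)\big\ra,\qquad\psi\in\cC^\infty_c(\R^d).
\]
The next proposition is a variant of the known reconstruction theorems, proved by the usual telescoping over scales, cf.~\cite{ST,CZ,BL,ZK}. It describes $\cR F$ as the restriction of $F$ to the diagonal; for products of distributions this point of view appears in~\cite{DRS}.

\begin{proposition}\label{prop:reconstruction}
  Let $\gamma,\theta>0$ and $p,q\in[1,\infty]$.
  \begin{enumerate}[label=\textup{(\roman*)}]
    \item For every germ $F$ and every smooth $\psi$ supported in $\K$,
    \begin{equation}\label{eq:increment}
      |\la\cR_{n+1}F-\cR_nF,\psi\ra|\lesssim\|\psi\|_{\cC^m}|F|_{n,\K_1}.
    \end{equation}
    \item If $F$ is $\theta$-coherent, then $\cR F:=\lim_n\cR_nF$ exists. It is the only distribution $U$ with
    \begin{equation}\label{eq:bound}
      \sum_{x\in\Lambda_k\cap\K}2^{-k|\s|}\sup_\Phi|\la F-1\otimes U,\Phi^{(k)}_x\ra|\lesssim2^{-k\theta}\|F\|_{\theta,\K_3}
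    \end{equation}
    for all $k$ and $\K$, where $\Phi$ runs over the smooth functions supported in $[-2,2]^{2d}$ with $\|\Phi\|_{\cC^m}\le1$.
    \item If $f\in\cD^{\gamma,\loc}_{p,q}$, then
    \[
      \|\Pi f\|_{\gamma,\K}\lesssim\|\Pi\|_{\gamma,\K_5}(1+\|\Gamma\|_{\gamma,\K_5})\tn{f}_{\gamma,p,q,\K_5},
    \]
    and $\cR(\Pi f)$ is the reconstruction $\cR f$ of \cite{Hairer2014,HL,LPT}.
  \end{enumerate}
\end{proposition}

\begin{proof}
  (i) Inserting the partition of unity $\sum_{w\in\Lambda_n}2^{-n|\s|}\rho^{(n)}_w(z)=1$ gives
  \begin{equation}\label{eq:partition}
    \la\cR_{n+1}F-\cR_nF,\psi\ra=\sum_{w\in\Lambda_n}2^{-n|\s|}\la F,(\Theta_{n,w})^{(n)}_w\ra,
  \end{equation}
  where $\Theta_{n,w}(y,z):=(\rho^{(1)}_0-\rho)(y-z)\,\rho(z)\,\psi(w+2^{-n\s}z)$. This function belongs to $\mathcal Z$, vanishes unless $w\in\K_1$, and satisfies $\|\Theta_{n,w}\|_m\lesssim\|\psi\|_{\cC^m}$.

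  (ii) The limit exists by (i). Given $\Phi$, set $\eta(z):=\int\Phi(y,z)\dd y$ and $\tilde\Phi(y,z):=\Phi(y,z)-\rho(y-z)\eta(z)$. Then $\tilde\Phi\in\mathcal Z$ and
  \[
    \la F-1\otimes\cR F,\Phi^{(k)}_x\ra=\la F,\tilde\Phi^{(k)}_x\ra-\sum_{n\ge k}\la\cR_{n+1}F-\cR_nF,\eta^{(k)}_x\ra .
  \]
  For $\psi=\eta^{(k)}_x$ and $n\ge k$ we have $\|\Theta_{n,w}\|_m\lesssim2^{k|\s|}$, and $\Theta_{n,w}=0$ unless $w\in x+2^{-k\s}[-3,3]^d$. Each $w$ lies in at most $7^d$ of these boxes. So the left-hand side of~\eqref{eq:bound} is at most a constant times $\sum_{n\ge k}|F|_{n,\K_3}$, as required. Conversely, let $U$ satisfy~\eqref{eq:bound}. Since $\cR_nF-U=\cR_n(F-1\otimes U)$, the partition of unity used in~\eqref{eq:partition} gives $\la\cR_nF-U,\psi\ra=O(2^{-n\theta})$.

  (iii) For $n\le2$ the bound on $|\Pi f|_{n,\K}$ follows directly from~\eqref{eq:germ}. Let $n\ge3$, $\Phi\in\mathcal Z$ with $\|\Phi\|_m\le1$, and $x\in w+2^{-n\s}[0,1)^d$. Since $\Phi$ integrates to zero in $y$,
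  \[
    \la\Pi f,\Phi^{(n)}_w\ra=\int\big\la\Pi_y(f(y)-\Gamma_{y,x}f(x)),\Phi^{(n)}_w(y,\cdot)\big\ra\dd y .
  \]
  Only $y\in B(x,2^{2-n})$ contribute, and $\Phi^{(n)}_w(y,\cdot)$ is $O(2^{n|\s|})$ times a function $\eta^{(n-3)}_y$ with $\eta\in\mathcal B^r$. We take the supremum over $\Phi$, integrate over $x$ and sum over $w$ to get
  \[
    |\Pi f|_{n,\K}\lesssim\|\Pi\|_{\gamma,\K_5}\sum_{\alpha<\gamma}2^{-n\alpha}\int_{B(0,2^{2-n})}2^{n|\s|}\big\||f(\cdot+h)-\Gamma_{\cdot+h,\cdot}f(\cdot)|_\alpha\big\|_{L^1(\K_1)}\dd h .
  \]
  By H\"older's inequality in both variables, the integral is $\lesssim2^{-n(\gamma-\alpha)}\tn f_{\gamma,p,q,\K_1}$.

  The usual reconstruction $U$ of $f$ is characterized by the requirement that
  \[
    \lambda\mapsto\lambda^{-\gamma}\Big\|\sup_{\eta\in\mathcal B^r}|\la U-\Pi_yf(y),\eta^\lambda_y\ra|\Big\|_{L^p(\K,\d y)}
  \]
  lies in $L^q((0,1),\d\lambda/\lambda)$ for all $\K$. For every $\lambda\in[2^{-n},2^{1-n}]$, the function $z\mapsto\rho^{(n)}_z(y)\psi(z)$ is a bounded multiple of some $\eta^\lambda_y$. Hence $\la\cR_n(\Pi f)-U,\psi\ra=O(2^{-n\gamma})$.
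\end{proof}

From now on we write $\cR f:=\cR(\Pi f)$ whenever $\Pi f$ is coherent of some positive order.

\section{Stochastic integration and reconstruction}\label{sec:integration}

In this section we introduce our class of integrators, establish a square function estimate for them, and prove the Fubini type theorems.

\subsection{Quadratic integrators}

Let $S=(S^j)_{j\in J}$ be a finite or countable family of real semimartingales starting at zero, with $[S^i,S^j]=0$ for $i\neq j$. For predictable $h=(h^j)_{j\in J}$ define the random variable
\[
  \|h\|_S:=\Big(\sum_{j\in J}\int_0^1|h^j_t|^2\dd[S^j]_t\Big)^{1/2}.
\]
Let $\cL(S)$ be the space of all $h$ with $\|h\|_S<\infty$ a.s., where $h_n\to0$ means $\|h_n\|_S\to0$ in probability. We call $h$ \emph{basic} if it is bounded and has finitely many non-zero components. Basic integrands are dense in $\cL(S)$, and for them $h\bullet S:=\sum_j\int h^j\dd S^j$ is defined.

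\begin{definition}
  $S$ is a \emph{quadratic integrator} if $(h_n\bullet S)_1\to0$ in probability for every sequence of basic integrands with $h_n\to0$ in $\cL(S)$.
\end{definition}

By Lenglart's inequality, every family of pairwise orthogonal continuous local martingales is a quadratic integrator. This includes cylindrical Brownian motion. Further examples are given in Section~\ref{sec:necessity}.

Recall that semimartingales $Y_n$ starting at zero tend to zero in the \'Emery topology if $(k_n\bullet Y_n)_1\to0$ in probability for all predictable $|k_n|\le1$. This is a complete metrizable vector topology, and convergence in it implies uniform convergence in probability (ucp) of the processes and of their brackets~\cite{Eme}. Since $\|kh\|_S\le\|h\|_S$ for $|k|\le1$, the integral with respect to a quadratic integrator extends to a continuous linear map from $\cL(S)$ to the semimartingales. The usual rules for jumps, brackets and associativity pass to the limit. For a single semimartingale this is the usual integral, because $h$ is $S$-integrable exactly when $(h\1_{|h|\le n})\bullet S$ converges in the \'Emery topology~\cite{CMS}. For quadratic integrators, ``$S$-integrable'' will mean ``in $\cL(S)$''.

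For $p_0\in(1,2]$, a finite set $I$ and a real array $x=(x_{w,i})_{w\in I,i\in\N}$ we set
\begin{equation}\label{eq:array}
  |x|:=\Big(\sum_{w\in I}\Big(\sum_{i\in\N}x_{w,i}^2\Big)^{p_0/2}\Big)^{1/p_0}\in[0,\infty].
\end{equation}

\begin{proposition}\label{prop:energy}
  Let $S$ be a quadratic integrator, $p_0\in(1,2]$ and $\nu\in[1,2)$. For $n\in\N$ let $I_n$ be a finite set and let
  \[
    X^n=X^n_0+h^n\bullet S+A^n
  \]
  be an array of adapted processes indexed by $I_n\times\N$, where the entries of $h^n$ are in $\cL(S)$ and the entries of $A^n$ are continuous. Suppose that, with respect to~\eqref{eq:array},
  \[
    \sup_t|X^n_t|\le Z\eps_n,\qquad\|A^n\|_{\nu\var}\le Zb_n,\qquad\sum_n\big(\eps_n^2+\eps_n^{2-\nu}b_n^\nu\big)<\infty
  \]
  for some numbers $\eps_n>0$ and $b_n\ge0$. Then
  \begin{equation}\label{eq:energy}
    \sum_{j\in J}\int_0^1\sum_{n\in\N}|h^{n,j}_t|^2\dd[S^j]_t<\infty\quad\text{a.s.}
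  \end{equation}
\end{proposition}

\begin{proof}
  We keep only finitely many of the indices $(n,w,i)$, which preserves the assumptions. On the resulting finite dimensional space put $\Psi(x):=\|x\|^2:=\sum_n|x^n|^2$, and set
  \[
    V_t:=\sum_j\int_0^t\|h^j_s\|^2\dd[S^j]_s .
  \]
  By monotone convergence it suffices to show that $\P(V_1\ge L)\to0$ as $L\to\infty$, uniformly in the choice of indices.

  \textit{Step~1: Reduction to a drift of finite variation.} Fix $n$ and write $A=A^n$, $\eps=\eps_n$. Let $\tau_0:=0$ and $\tau_{k+1}:=\inf\{t>\tau_k:|A_t-A_{\tau_k}|=\eps\}$. Define $\tilde A:=0$ on $[0,\tau_1]$ and, for $k\ge1$ and $t\in[\tau_k,\tau_{k+1}]$,
  \[
    \tilde A_t:=A_{\tau_{k-1}}+\eps^{-1}\max_{\tau_k\le s\le t}|A_s-A_{\tau_k}|\;(A_{\tau_k}-A_{\tau_{k-1}}).
  \]
  This process is continuous and adapted, $|A-\tilde A|\le2\eps$, and
  \[
    \|\tilde A\|_{1\var}\le\eps\,\#\{k\ge1:\tau_k\le1\}\le\eps^{1-\nu}\|A\|^\nu_{\nu\var}.
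  \]
  We replace $A^n$ by $\tilde A^n$ and $X^n$ by $X^n-A^n+\tilde A^n$. This leaves $h^n$ unchanged. With $x_n:=\sup_t|X_t^n|$ we now have
  \begin{equation}\label{eq:Zstar}
    \sum_nx_n\big(x_n+2\|A^n\|_{1\var}\big)\le Z_*
  \end{equation}
  for an a.s.\ finite random variable $Z_*$ which does not depend on the choice of indices.

  \textit{Step~2: Convexity.} Put $c:=p_0-1$. By \cite[Proposition~3]{BCL}, the norm of any $L^{p_0}$-space satisfies
  \[
    |x+y|^2+|x-y|^2\ge2|x|^2+2c|y|^2 .
  \]
  The same holds for~\eqref{eq:array}, since $\ell^2$ embeds isometrically into $L^{p_0}$ by means of independent Gaussian variables. Summing over $n$ shows that $t\mapsto\Psi(x+ty)-ct^2\|y\|^2$ is convex. As $p_0>1$, the function $\Psi$ is continuously differentiable, and therefore
  \[
    \Psi(x+y)-\Psi(x)-D\Psi(x)y\ge c\|y\|^2 .
  \]
  A mollification of $\Psi$ satisfies the same inequality, so its second derivative in direction $y$ is at least $2c\|y\|^2$. No two of the $S^j$ jump simultaneously, whence $\|\Delta X\|^2=\Delta V$. We apply It\^o's formula to the mollification and pass to the limit, using the locally uniform convergence of the first derivatives. This gives
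  \[
    cV_t\le\Psi(X_t)-\Psi(X_0)-\int_0^tD\Psi(X_{s-})\dd X_s .
  \]
  Note that $|D\Psi(x)y|\le2\sum_n|x^n||y^n|\le2\|x\|\|y\|$. With $k^j:=D\Psi(X_-)h^j$, the bound~\eqref{eq:Zstar} thus yields
  \begin{equation}\label{eq:selfbound}
    cV_t\le Z_*+|(k\bullet S)_t|,\qquad|k^j|^2\le4\|X_-\|^2\|h^j\|^2\le4Z_*\|h^j\|^2,\qquad\Delta V\le4Z_* .
  \end{equation}

  \textit{Step~3: Stopping.} Let $\tau:=\inf\{t:V_t\ge L\}\wedge1$ and $g:=L^{-1}k\1_{[0,\tau]}$. Then $V_\tau\le L+4Z_*$, and $V_\tau\ge L$ on $\{V_1\ge L\}$. By~\eqref{eq:selfbound},
  \[
    \P(V_1\ge L)\le\P(Z_*\ge cL/2)+\P\big(|(g\bullet S)_1|\ge c/2\big),\qquad
    \|g\|_S^2\le\frac{4Z_*(L+4Z_*)}{L^2}.
  \]
  The last bound does not depend on the choice of indices and tends to zero a.s.\ as $L\to\infty$. Since $S$ is a quadratic integrator, both probabilities on the right tend to zero uniformly.
\end{proof}

\subsection{Fubini type theorems}

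We first define stochastic integrals of $T^-_\gamma$-valued functions in a way that needs no Banach space geometry. A \emph{dual test function} is a bounded, strongly measurable $\zeta\colon\R^d\to(T^-_\gamma)^*$ with compact support. We write $\la f,\zeta\ra:=\int\zeta(y)f(y)\dd y$.

\begin{definition}\label{def:weak}
  Let $f$ and $H^j$, $j\in J$, be processes with values in $L^1_\loc(\R^d;T^-_\gamma)$. We say that $f=H\bullet S$ \emph{weakly} if, for every dual test function $\zeta$, the process $\la H,\zeta\ra$ is predictable and $S$-integrable and $\la f,\zeta\ra=\la H,\zeta\ra\bullet S$.
\end{definition}

The integrals considered in \cite[Theorem~3.3]{LPT} are weak integrals with continuous paths in $\cD^\gamma_{p,q}$. For $\gamma>0$ they are therefore covered by our main theorem.

\begin{theorem}\label{thm:fubini}
  Let $(\Pi,\Gamma)$ be a model for an arbitrary regularity structure, let $\gamma>0$ and $p,q\in[1,\infty]$, and let $S$ be a quadratic integrator. Suppose that $f=H\bullet S$ weakly and that
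  \begin{equation}\label{eq:bounded}
    \sup_{t\in[0,1]}\tn{f_t}_{\gamma,p,q,\K}<\infty\quad\text{a.s., for every }\K .
  \end{equation}
  Then, for every $\theta\in(0,\gamma)$ and every $\K$,
  \[
    \sum_{j\in J}\int_0^1\|\Pi H^j_t\|^2_{\theta,\K}\dd[S^j]_t<\infty\quad\text{a.s.}
  \]
  In particular, $\cR H^j$ is defined outside a predictable $\d[S^j]\dd\P$-null set, on which we set it to zero. For every $\psi\in\cC^\infty_c(\R^d)$ the process $\la\cR H,\psi\ra$ is $S$-integrable, and
  \[
    \la\cR f,\psi\ra=\la\cR H,\psi\ra\bullet S .
  \]
\end{theorem}

We deduce it from the following result for germs with a drift.

\begin{theorem}\label{thm:drift}
  Let $S$ be a quadratic integrator. Let $\gamma>0$, $\nu\in[1,2)$ and $\kappa\in\R$ satisfy~\eqref{eq:threshold}, and let
  \[
    0<\theta<\theta_*:=\min\Big\{\gamma,\frac{(2-\nu)\gamma+\nu\kappa}{2}\Big\}.
  \]
  Let $F$, $G=(G^j)_{j\in J}$ and $A$ be germ-valued processes. Suppose that, for every $\Phi\in\cC^\infty_c(\R^{2d})$, the process $\la F,\Phi\ra$ is adapted, $\la G,\Phi\ra\in\cL(S)$, $\la A,\Phi\ra$ is continuous, and
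  \begin{equation}\label{eq:dynamics}
    \la F,\Phi\ra=\la F_0,\Phi\ra+\la G,\Phi\ra\bullet S+\la A,\Phi\ra .
  \end{equation}
  Suppose further that for every $\K$ there is a $Z$ such that, for all $n\in\N$,
  \begin{equation}\label{eq:assumption}
    \sup_t|F_t|_{n,\K}\le Z2^{-n\gamma},\qquad
    \sup_{(t_i)}\Big(\sum_i|A_{t_{i+1}}-A_{t_i}|^\nu_{n,\K}\Big)^{1/\nu}\le Z2^{-n\kappa}.
  \end{equation}
  Then, for every $\K$ and every $\psi\in\cC^\infty_c(\R^d)$:
  \begin{enumerate}[label=\textup{(\roman*)}]
    \item $\sum_j\int_0^1\|G^j_t\|^2_{\theta,\K}\dd[S^j]_t<\infty$ a.s.
    \item With $\cR G^j:=0$ where $G^j$ is not $\theta$-coherent, one has $\la\cR G,\psi\ra\in\cL(S)$. The ucp limit $A^\psi:=\lim_n\la\cR_nA,\psi\ra$ exists, and
    \begin{equation}\label{eq:decomposition}
      \la\cR F,\psi\ra=\la\cR F_0,\psi\ra+\la\cR G,\psi\ra\bullet S+A^\psi .
    \end{equation}
    \item $A^\psi$ is continuous and a.s.\ of finite $\nu'$-variation, for some $\nu'<2$ depending only on $\gamma,\kappa,\nu$.
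  \end{enumerate}
\end{theorem}

By (iii), $A^\psi$ has zero quadratic variation. If $S$ consists of continuous local martingales, then~\eqref{eq:decomposition} is therefore the unique decomposition of $\la\cR F,\psi\ra$ as a Dirichlet process~\cite{Foe}.

\begin{proof}[Proof of Theorem~\ref{thm:drift}]
  \textit{Step~1: Coherence of the integrand.} Choose $\theta'\in(\theta,\theta_*)$ and then $p_0\in(1,2]$ with $|\s|(1-1/p_0)\le\theta'-\theta$. Let $I_n:=\Lambda_n\cap\K$ and associate with a germ $U$ the arrays
  \[
    \iota_nU:=\big(2^{n(\theta'-|\s|)}\la U,(\Phi_i)^{(n)}_w\ra\big)_{w\in I_n,\,i\in\N}.
  \]
  On $I_n$ we have $\|\cdot\|_{\ell^{p_0}}\le\|\cdot\|_{\ell^1}\le(\#I_n)^{1-1/p_0}\|\cdot\|_{\ell^{p_0}}$, and $\#I_n\lesssim2^{n|\s|}$. Together with~\eqref{eq:basis} this gives
  \begin{equation}\label{eq:comparison}
    2^{n\theta}|U|_{n,\K}\lesssim|\iota_nU|\le2^{n\theta'}|U|_{n,\K}.
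  \end{equation}
  Hence $X^n:=\iota_nF$, $h^n:=\iota_nG$ and $A^n:=\iota_nA$ satisfy the bounds of Proposition~\ref{prop:energy} with $\eps_n=2^{n(\theta'-\gamma)}$ and $b_n=2^{n(\theta'-\kappa)}$. Both $\eps_n^2$ and
  \[
    \eps_n^{2-\nu}b_n^\nu=2^{n(2\theta'-(2-\nu)\gamma-\nu\kappa)}
  \]
  are summable, because $\theta'<\theta_*$. Now~\eqref{eq:energy} and~\eqref{eq:comparison} imply~(i).

  \textit{Step~2: Passage to the limit.} By~\eqref{eq:basis} and (i), the set where $G^j$ is not $\theta$-coherent is predictable and $\d[S^j]\dd\P$-null. Put $\ell_n(U):=\la\cR_{n+1}U-\cR_nU,\psi\ra$. From~\eqref{eq:increment}, \eqref{eq:assumption} and~(i) we get
  \begin{equation}\label{eq:three}
    \sup_{s,t}|\ell_n(F_t)-\ell_n(F_s)|\le Z2^{-n\gamma},\quad
    \|\ell_n(G)\|_S\le Z2^{-n\theta},\quad
    \|\ell_n(A)\|_{\nu\var}\le Z2^{-n\kappa}.
  \end{equation}
  Thus $\la\cR_nG,\psi\ra\to\la\cR G,\psi\ra$ in $\cL(S)$, and the stochastic integrals converge ucp. Moreover, $\la\cR_nF_t,\psi\ra\to\la\cR F_t,\psi\ra$ a.s., uniformly in~$t$. Taking $\Phi(y,z)=\rho^{(n)}_z(y)\psi(z)$ in~\eqref{eq:dynamics} and letting $n\to\infty$ proves~(ii) and the continuity of $A^\psi$.

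  \textit{Step~3: Variation of the stochastic integrals.} Let $N^n:=\ell_n(G)\bullet S$, $0<\delta<\theta$ and $\mu>2$. We claim that
  \begin{equation}\label{eq:variation}
    \sup_n2^{n\delta}\|N^n\|_{\mu\var}<\infty\quad\text{a.s.}
  \end{equation}
  By L\'epingle's theorem~\cite{Lep}, every semimartingale has a.s.\ finite $\mu$-variation. For fixed $\eps>0$, the sets $\{Y:\P(\|Y\|_{\mu\var}>L)\le\eps\}$, $L\in\N$, therefore cover the space of semimartingales. They are closed in the \'Emery topology, by lower semicontinuity of the variation. By Baire's theorem one of them has an interior point, so $\P(\|Y\|_{\mu\var}>2L)\le2\eps$ on a neighbourhood of zero. It follows that the $\mu$-variation is bounded in probability on every bounded set of semimartingales.

  For $M\in\N$ and signs $e\in\{-1,1\}^{M+1}$ let $Y^e:=\sum_{n\le M}e_n2^{n\delta}N^n$. By~\eqref{eq:three} the corresponding integrands form a bounded subset of $\cL(S)$, so the $Y^e$ form a bounded set of semimartingales. Flipping $e_n$ changes $Y^e$ by $\pm2\cdot2^{n\delta}N^n$. Hence, for each $\omega$ and each $n\le M$, at least half of all $e$ satisfy $\|Y^e\|_{\mu\var}\ge2^{n\delta}\|N^n\|_{\mu\var}$. Averaging over~$e$ gives
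  \[
    \P\Big(\max_{n\le M}2^{n\delta}\|N^n\|_{\mu\var}>L\Big)\le2\max_e\P(\|Y^e\|_{\mu\var}>L).
  \]
  The right-hand side tends to zero as $L\to\infty$, uniformly in $M$, which proves~\eqref{eq:variation}.

  \textit{Step~4: Variation of the drift.} Let $\nu\le\nu'<2$ and $x_n:=Z2^{-n\gamma}$, with $Z$ from~\eqref{eq:three}. Let $a$ and $b$ be the increments of $\ell_n(A)$ and $N^n$ over the same interval, so that $|a+b|\le x_n$. Either $|a|\le2x_n$, or $2x_n<|a|\le2|b|$. In both cases
  \[
    |a|^{\nu'}\le(2x_n)^{\nu'-\nu}|a|^\nu+(2x_n)^{\nu'-\mu}(2|b|)^\mu .
  \]
  Summing over a partition and using~\eqref{eq:three} and~\eqref{eq:variation}, we find
  \[
    \|\ell_n(A)\|^{\nu'}_{\nu'\var}\le Z\Big(2^{-n((\nu'-\nu)\gamma+\nu\kappa)}+2^{-n(\mu\delta-(\mu-\nu')\gamma)}\Big).
  \]
  At $\nu'=\mu=2$ both rates are positive, so they remain positive for suitable $\nu'<2<\mu$. Then $A^\psi=\la\cR_0A,\psi\ra+\sum_n\ell_n(A)$, where the series converges in $\nu'$-variation. This proves that $A^\psi-\la\cR_0A,\psi\ra$ has finite $\nu'$-variation. The remaining term $\la\cR_0A,\psi\ra$ is of the form $\la A,\Phi\ra$ and has finite $\nu$-variation by the standing convention below.
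\end{proof}

\noindent\textbf{Standing convention on the drift.} The seminorms $|\cdot|_{n,\K}$ vanish on germs of the form $1\otimes U$. In Theorem~\ref{thm:drift} it is therefore part of the hypothesis on $A$ that each scalar process $\la A,\Phi\ra$ is a.s.\ of finite $\nu$-variation. This is used only for the term $\la\cR_0A,\psi\ra$ in assertion~(iii).

\begin{proof}[Proof of Theorem~\ref{thm:fubini}]
  Set $F:=\Pi f$, $G^j:=\Pi H^j$ and $A:=0$. Since $\Pi^\Phi$ is a dual test function, \eqref{eq:dynamics} holds. Proposition~\ref{prop:reconstruction}(iii) gives~\eqref{eq:assumption} with $\nu=1$ and $\kappa=\gamma$. Theorem~\ref{thm:drift} applies with $\theta_*=\gamma$.
\end{proof}

Local martingales with jumps need not be quadratic integrators. For them the same proof works under a moment assumption.

\begin{proposition}\label{prop:martingale}
  Theorem~\ref{thm:fubini} holds for every real local martingale $S$ if the suprema in~\eqref{eq:bounded} are bounded by integrable random variables.
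\end{proposition}

\begin{proof}
  Since $A=0$, we may skip Step~1 in the proof of Proposition~\ref{prop:energy} and take $Z_*$ with $\E[Z_*^{1/2}]<\infty$. Step~2 holds for any semimartingale. In Step~3 we also stop when $\|X\|$ exceeds a level~$R$. Then $\|g\|_S\le2RL^{-1}(L+4Z_*)^{1/2}$, and Davis' inequality gives, for $L\ge1$,
  \[
    \P(V_1\ge L)\le\P(Z_*>R^2)+\P(Z_*\ge cL/2)+CRL^{-1/2},
  \]
  with $C$ independent of the choice of indices. Letting $L\to\infty$ and then $R\to\infty$ yields~\eqref{eq:energy}, and hence the coherence of $G=\Pi H$.

  Let $V^\infty_t$ be the integral in~\eqref{eq:energy} up to time $t$, for a set $\K$ containing $(\operatorname{supp}\psi)_1$. Its jumps are at most $4Z_*$, so $(V^\infty)^{1/2}$ is locally integrable. By~\eqref{eq:increment} and~\eqref{eq:comparison},
  \[
    \la\cR G-\cR_nG,\psi\ra^2\dd[S]\lesssim2^{-2n\theta}\dd V^\infty .
  \]
  By Davis' inequality these differences are $S$-integrable and their integrals tend to zero ucp. We conclude as in Step~2 of the proof of Theorem~\ref{thm:drift}.
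\end{proof}

\begin{remark}
  The formula extends to the test functions $\psi\in\mathcal B^r$ used in~\cite{LPT} when $H$ takes values in $\cD^{\gamma,\loc}_{p,q}$. Indeed, let $S$ be quadratic and $g_n\bullet S\to0$ ucp. Every subsequence has a further subsequence with $\sup|g_{n_k}\bullet S|\le Z2^{-k}$, so Proposition~\ref{prop:energy} shows that $g_n\to0$ in $\cL(S)$. With Fatou's lemma we obtain a closure property: if $h_n\to h$ pointwise and $h_n\bullet S\to Y$ ucp, then $h\in\cL(S)$ and $Y=h\bullet S$. We apply this to mollifications of $\psi$. They converge in $\cC^{r'}$ for $|\alpha_0|<r'<r$, and $\cR$ maps boundedly into the local Besov space of any order below $\alpha_0$, see \cite[Corollary~2.14]{LPT}.
\end{remark}

\begin{remark}
  For $\gamma\le0$ the reconstruction is not unique. For the wavelet operator constructed in \cite[Theorem~2.11]{LPT}, the contribution of level $n$ to $\la\cR f,\psi\ra$ is $\la f,\zeta_n\ra$, where
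  \[
    \zeta_n(y)\tau=\sum_{x\in\Lambda_n}\sum_\varphi2^{n|\s|}\1_{B(x,2^{-n})}(y)\la\Pi_y\tau,\varphi^n_x\ra\la\varphi^n_x,\psi\ra
  \]
  and $\varphi^n_x$ are the $L^2$-normalized wavelets. Since $\|\zeta_n\|_\infty\lesssim2^{-n(r+\alpha_0)}$, the sum $\sum_n\zeta_n$ is a dual test function. So~\eqref{eq:fubini} holds for this operator by Definition~\ref{def:weak}, for every semimartingale.
\end{remark}

\section{Necessity of the assumptions}\label{sec:necessity}

We now show that the assumption on the integrator, the bound~\eqref{eq:bounded} and the threshold~\eqref{eq:threshold} cannot be removed. All counterexamples have $d=\s=1$.

For $\gamma\in(0,1)$ choose $a\in(0,1-\gamma)$. Consider $T=\R\Xi\oplus\R\1$, where $\Xi$ has homogeneity $-a$, with trivial structure group and the model
\[
  \Pi_x\1:=1,\qquad\Pi_x\Xi:=\xi:=\sum_{n\ge0}2^{na}\cos(2\pi2^n\,\cdot\,).
\]
The model bound holds because $\sum_n2^{na}\min\{1,(2^n\lambda)^{-1}\}\lesssim\lambda^{-a}$. Put $v_k:=2^{1-ka}\cos(2\pi2^k\,\cdot\,)$ and $u_k:=v_k\Xi$, so that $\cR u_k=v_k\xi$. Since $\gamma+a<1$, and since $\int\rho g=\int_0^1g$ for $1$-periodic~$g$,
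\begin{equation}\label{eq:uk}
  \|u_k\|_\infty\lesssim2^{-ka},\qquad\tn{u_k}_{\gamma,p,q,\K}\lesssim\|v_k\|_{\cC^1}\lesssim2^k,\qquad\la\cR u_k,\rho\ra=1 .
\end{equation}

\subsection{Characterization of the integrators}

\begin{theorem}\label{thm:characterization}
  Fix $\gamma\in(0,1)$ and $p,q\in[1,\infty]$. For a real semimartingale $S$ with $S_0=0$ the following are equivalent:
  \begin{enumerate}[label=\textup{(\alph*)}]
    \item $S$ is a quadratic integrator.
    \item $S$ satisfies~\eqref{eq:Q}.
    \item For every regularity structure and model, and every $\cD^{\gamma,\loc}_{p,q}$-valued $H$ with a weak integral $f=H\bullet S$ satisfying~\eqref{eq:bounded}, the processes $\la\cR H,\psi\ra$, $\psi\in\cC^\infty_c$, are $S$-integrable and~\eqref{eq:fubini} holds.
  \end{enumerate}
\end{theorem}

The proof uses the following decomposition. Let $h\in\cL(S)$. Almost surely, only finitely many jumps satisfy $(1+|h|)|\Delta S|>1$. Removing them from $S$ leaves a semimartingale $S'$ with bounded jumps. Let
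\begin{equation}\label{eq:canonical}
  S'=M+B
\end{equation}
be its canonical decomposition, with $B$ predictable and of finite variation. The process $\int h^2\dd[S']$ has jumps at most one and is thus locally bounded. Since $\Delta B$ is the predictable projection of $\Delta S'$, we have $|h\Delta B|\le1$, and $\sum(h\Delta B)^2$ is locally integrable by Jensen's inequality. As $\d[M]\le2\dd[S']+2\dd[B]$, it follows that $\int_0^1h^2\dd\la M\ra<\infty$ a.s. Consequently, a predictable $g$ with $|g|\lesssim|h|$ is $S$-integrable as soon as $\int_0^1|g||\d B|<\infty$ a.s.

\begin{proof}[Proof of Theorem~\ref{thm:characterization}]
  Theorem~\ref{thm:fubini} shows that (a) implies (c).

  \textit{Step~1: \textup{(b)} implies \textup{(a)}.} Let $D$ be predictable with $\|\1_D\|_S=0$. Then $Y:=\1_D\bullet S$ has zero bracket, so it is continuous and of finite variation. Let $V$ be its variation process. By~(b), $\1_{D\cap\{V>0\}}/V$ is $S$-integrable, so $\1_{\{V>0\}}/V$ is $Y$-integrable. This means $\int_0^1\1_{\{V>0\}}\dd V/V<\infty$, which forces $V=0$. Thus $\1_D\bullet S=0$.

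  Now let $h_n$ be basic with $h_n\to0$ in $\cL(S)$. Passing to subsequences, we may assume $\sum_n\|h_n\|_S<\infty$ a.s. Put $g:=\sum_n|h_n|$ and $D:=\{g=\infty\}$. Then $\|\1_D\|_S=0$, and $g\1_{D^c}$ is $S$-integrable by~(b). Dominated convergence gives $h_n\bullet S=(h_n\1_{D^c})\bullet S\to0$ ucp.

  \textit{Step~2: Small integrals with large drift.} Suppose that $h\in\cL(S)$ is not $S$-integrable. In the decomposition~\eqref{eq:canonical} we then have $\P(\int_0^1|h||\d B|=\infty)=:2\delta>0$. Let $\sigma$ be a predictable sign with $\d B=\sigma|\d B|$, and put $\eps_k:=4^{-k}$. We choose numbers $0<c_1<c_1'<c_2<c_2'<\dots$ inductively.

  First take $c_k$ so large that, for every predictable $g$ with $|g|\le|h|\1_{|h|>c_k}$, the event
  \begin{equation}\label{eq:good}
    \sup_t|(g\bullet M)_t|\le\eps_k,\qquad g\bullet(S-S')=0,\qquad\sup_t|g_t\Delta B_t|\le\eps_k^2
  \end{equation}
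  has probability at least $1-2^{-k}$. This is possible by Lenglart's inequality, since $\int h^2\dd\la M\ra$, $\sum(h\Delta B)^2$ and the number of jumps of $S-S'$ are finite. Then take $c_k'$ so large that the predictable process
  \[
    C_t:=\int_0^t|h|\1_{c_k<|h|\le c_k'}\,|\d B|
  \]
  satisfies $\P(C_1\ge1)\ge\delta$. Define
  \[
    g_k:=(-1)^{\lfloor C/\eps_k\rfloor}\,\sigma\,|h|\,\1_{c_k<|h|\le c_k'}\,\1_{C_-<1}.
  \]
  The $g_k$ are bounded and have disjoint supports. Since $\Delta C\le1$,
  \begin{equation}\label{eq:mass}
    \int_0^1|g_k||\d B|\le2,\qquad\P\Big(\int_0^1|g_k||\d B|\ge1\Big)\ge\delta .
  \end{equation}
  Compare $(g_k\bullet B)_t$ with $\int_0^{y}(-1)^{\lfloor v/\eps_k\rfloor}\dd v\in[0,\eps_k]$, where $y=\int_0^t|g_k||\d B|$. The two differ only through those jumps for which $(C_-,C]$ contains a multiple of $\eps_k$. At most $2/\eps_k$ such jumps are involved, and on the event~\eqref{eq:good} for $g=g_k$ each contributes at most $2\eps_k^2$. On that event we thus have $\sup_t|(g_k\bullet S)_t|\le6\eps_k$. By the Borel--Cantelli lemma,
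  \begin{equation}\label{eq:small}
    \sum_k2^k\sup_t|(g_k\bullet S)_t|<\infty\quad\text{a.s.}
  \end{equation}

  \textit{Step~3: \textup{(c)} implies \textup{(b)}.} In the situation of Step~2 set
  \[
    H:=\sum_{k\ge1}g_ku_k,\qquad f:=\sum_{k\ge1}(g_k\bullet S)u_k .
  \]
  At each $(t,\omega)$ at most one term of $H$ is non-zero, so $H$ takes values in $\cD^{\gamma,\loc}_{p,q}$. By~\eqref{eq:uk} and~\eqref{eq:small}, $f$ satisfies~\eqref{eq:bounded}. For a dual test function $\zeta$ the numbers $\la u_k,\zeta\ra$ are absolutely summable. Hence $|\la H,\zeta\ra|\lesssim|h|$, and $\int|\la H,\zeta\ra||\d B|<\infty$ by~\eqref{eq:mass}. So $\la H,\zeta\ra$ is $S$-integrable, and dominated convergence shows that $f=H\bullet S$ weakly.

  On the other hand, $\la\cR H,\rho\ra=\sum_kg_k$. If this process were $S$-integrable, dominated convergence would give $((\sigma|g_k|)\bullet S)_1\to0$ in probability. But by~\eqref{eq:good} and~\eqref{eq:mass} this random variable is at least $1-\eps_k$ with probability at least $\delta-2^{-k}$. Thus (c) fails.
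\end{proof}

\begin{example}
  A continuous semimartingale $S=M+B$ is a quadratic integrator if and only if $\d B=\lambda\dd[M]$ with $\int_0^1\lambda^2\dd[M]<\infty$ a.s. This is the structure condition of mathematical finance~\cite{Sch}. Sufficiency follows from the Cauchy--Schwarz inequality. Conversely, if $S$ is quadratic, then predictable $\d[M]$-null sets are $|\d B|$-null, so a predictable density $\lambda$ exists. Put $C^n:=\int\lambda^2\1_{|\lambda|\le n}\dd[M]$ and $h_n:=\lambda\1_{|\lambda|\le n}/(1+C^n)$. Then $\|h_n\|_S\le1$, so $(h_n\bullet B)_1=\log(1+C^n_1)$ is bounded in probability.
\end{example}

\begin{example}
  For a L\'evy process with drift $b$ and L\'evy measure $\mathsf n$, the process $B$ in~\eqref{eq:canonical} is given by
  \[
    \d B_t=\Big(b-\int_{(1+|h_t|)^{-1}<|x|\le1}x\,\mathsf n(\d x)\Big)\dd t .
  \]
  It vanishes in the symmetric case, and in general $|h||\d B|\lesssim(1+h^2)\dd t$. Hence~\eqref{eq:Q} holds for symmetric L\'evy processes and for those with a non-zero Gaussian part. It fails for the compensated Poisson process, as $h_t=\1_{t>0}/t$ shows. In particular, the moment assumption in Proposition~\ref{prop:martingale} cannot be dropped.
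\end{example}

\subsection{Boundedness in time and the threshold for the drift}

Let $W$ be a real Brownian motion. The first example below uses the doubling construction of Dudley~\cite{Dud}; see~\cite{OV} for its role in Banach space valued integration.

\begin{proposition}\label{prop:sharp}
  \begin{enumerate}[label=\textup{(\roman*)}]
    \item Let $\gamma\in(0,1)$. There is a weak integral $f=H\bullet W$ such that $f_t,H_t\in\cD^{\gamma,\loc}_{p,q}$ for all $t$ and $\la\cR H,\rho\ra=0$, but $\la\cR f_1,\rho\ra=1$.
    \item Let $\gamma>0$, $\nu\in[1,2)$ and $(2-\nu)\gamma+\nu\kappa=0$. There is a germ-valued process $F=A$ satisfying~\eqref{eq:assumption} such that every $\la F,\Phi\ra$ is adapted, continuous and of finite variation, but $\la\cR F,\rho\ra=W$.
  \end{enumerate}
\end{proposition}

\begin{proof}
  (i) Let $t_n:=1-2^{-n}$. The integral $\int_{t_n}^\cdot(t_{n+1}-s)^{-1/2}\dd W_s$ first reaches $1$ at a time $\tau_n<t_{n+1}$. Put $g_n(s):=(t_{n+1}-s)^{-1/2}\1_{(t_n,\tau_n]}(s)$ and
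  \[
    H:=\sum_{n\ge0}g_n(u_n-u_{n+1}),\qquad f:=\sum_{n\ge0}(g_n\bullet W)(u_n-u_{n+1}).
  \]
  Each $\|g_n\|_W^2$ is distributed as the hitting time of $1$ by $W$, which has a finite moment of order~$1/4$. Hence $\sum_n2^{-na}\|g_n\|_W<\infty$ a.s., and $f=H\bullet W$ weakly. The sums defining $H_t$, and $f_t$ for $t<1$, are finite, and $f_1=u_0$. The claim follows from~\eqref{eq:uk}.

  (ii) Let $\eps_n:=2^{-n\gamma}$ and let $Y^n=W-C^n$ be the Skorokhod reflection of $W$ in $[-\eps_n,\eps_n]$. Thus $C^n$ is continuous, adapted and of finite variation, and $Y^n\dd C^n=\eps_n|\d C^n|$. It\^o's formula for $(Y^n)^2$ gives
  \[
    2\eps_n\|C^n\|_{1\var}\le1+2\int_0^1Y^n\dd W .
  \]
  The second moments of these stochastic integrals are summable. So the processes $a^n:=C^n-C^{n-1}$, with $C^{-1}:=0$, satisfy
  \[
    \sup_t|a^n_t|\le Z2^{-n\gamma},\qquad\|a^n\|_{1\var}\le Z2^{n\gamma},\qquad\sum_{n\ge0}a^n=W .
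  \]
  Let $\chi$ be a smooth periodic function with mean zero which equals $1$ on $[-6,6]$. Put $U_n(y,z):=\chi(2^n(y-z))$ and $F:=A:=\sum_na^nU_n$. Then $\omega_k(U_n,w)=0$ for $n\le k$. Integrating by parts $m$ times in $y$ gives $\omega_k(U_n,w)\lesssim2^{-(n-k)m}$ for $n>k$, and also $\la U_n,\Phi\ra=O(2^{-nm})$ for fixed $\Phi$. Since $m>\gamma$, every $\la F,\Phi\ra$ has finite variation, and
  \[
    \sup_t|F_t|_{k,\K}\le Z2^{-k\gamma},\qquad\sum_i|F_{t_{i+1}}-F_{t_i}|_{k,\K}\le Z2^{k\gamma}
  \]
  for all partitions. It follows that $\sum_i|F_{t_{i+1}}-F_{t_i}|^\nu_{k,\K}\le Z2^{k(2-\nu)\gamma}=Z2^{-k\nu\kappa}$, which is~\eqref{eq:assumption}. Finally, $F_t$ is a continuous function, so $\cR F_t(z)=F_t(z,z)=W_t$.
\end{proof}

\section{It\^o formula for random time-dependent models}\label{sec:models}

Time-indexed families of spatial models were used by Hairer and Matetski~\cite{HM}. If such a family is driven by the noise, then both the reconstruction operator and the space of modelled distributions change with $(t,\omega)$. Theorem~\ref{thm:drift} still applies, since the space of germs is fixed.

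In this section $T^-_\gamma$ is finite dimensional and $W=(W^j)_{j\in J}$ is a finite dimensional Brownian motion. Fix $\beta\le\alpha_0$; the integer $r$ may be taken as large as needed. For a measurable family $P=(P_y)_{y\in\R^d}$ of linear maps $T^-_\gamma\to\cD'(\R^d)$ set
\[
  \|P\|_{\cC^\beta(\K)}:=\sup\big\{\lambda^{-\beta}|\la P_y\tau,\eta^\lambda_x\ra|\,:\,x,y\in\K,\ \lambda\in(0,1],\ \eta\in\mathcal B^r,\ |\tau|\le1\big\}.
\]
If these quantities are finite, we define $P^\Phi$ and the germs $Pg$ as in~\eqref{eq:germ}. An It\^o process in a Hilbert space is understood to be adapted, with predictable diffusion and drift coefficients that are a.s.\ square integrable and integrable in time, respectively.

\begin{definition}
  An \emph{It\^o model} is a process $(\Pi_t,\Gamma_t)$ of models, together with processes $P^j$ and $Q$ of families as above, such that for every $\Phi\in\cC_c^\infty(\R^{2d})$
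  \[
    \d\Pi^\Phi_t=\sum_j(P^j_t)^\Phi\dd W^j_t+Q^\Phi_t\dd t
  \]
  is an It\^o process in $L^2(\R^d;(T^-_\gamma)^*)$, and for every $\K$, a.s.,
  \[
    \sup_t\big(\|\Pi_t\|_{\gamma,\K}+\|\Gamma_t\|_{\gamma,\K}\big)+\int_0^1\Big(\sum_j\|P^j_t\|^2_{\cC^\beta(\K)}+\|Q_t\|_{\cC^\beta(\K)}\Big)\dd t<\infty .
  \]
\end{definition}

\begin{theorem}\label{thm:ito}
  Let $\gamma>0$, $p,q\in[1,\infty]$, and let $(\Pi_t,\Gamma_t)$ be an It\^o model. Let
  \[
    \d f_t=\sum_jH^j_t\dd W^j_t+K_t\dd t
  \]
  be an It\^o process in $L^2(\K;T^-_\gamma)$ for every $\K$. Suppose that~\eqref{eq:bounded} holds, where the norm of $f_t$ is taken with respect to $\Gamma_t$. Define the germs
  \[
    G^j_t:=\Pi_tH^j_t+P^j_tf_t,\qquad D_t:=\Pi_tK_t+Q_tf_t+\sum_jP^j_tH^j_t ,
  \]
  and suppose that, for some $\kappa>-\gamma$,
  \begin{equation}\label{eq:driftbound}
    \int_0^1\|D_t\|_{\kappa,\K}\dd t<\infty\quad\text{a.s., for every }\K .
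  \end{equation}
  Then $G^j_t$ is coherent of positive order for almost every $(t,\omega)$, and for every $\psi\in\cC^\infty_c(\R^d)$
  \[
    \la\cR(\Pi_tf_t),\psi\ra=\la\cR(\Pi_0f_0),\psi\ra+\sum_j\int_0^t\la\cR G^j_s,\psi\ra\dd W^j_s+\lim_{n\to\infty}\int_0^t\la\cR_nD_s,\psi\ra\dd s .
  \]
  The last term is continuous and has finite $\nu'$-variation for some $\nu'<2$. If $\kappa>0$, it equals $\int_0^t\la\cR D_s,\psi\ra\dd s$. If $\gamma+\beta>0$, then assumption~\eqref{eq:driftbound} holds automatically with $\kappa=\beta$.
\end{theorem}

\begin{proof}
  \textit{Step~1: Bounds on the drift.} For $g\in L^1_\loc(\R^d;T^-_\gamma)$ and $w\in\K$, the definition of $\|P\|_{\cC^\beta}$ and a partition of unity give
  \[
    \omega_n(Pg,w)\lesssim2^{-n\beta}\|P\|_{\cC^\beta(\K_5)}\,2^{n|\s|}\int_{w+2^{-n\s}[-3,3]^d}|g(y)|\dd y .
  \]
  Thus $\|Pg\|_{\beta,\K}\lesssim\|P\|_{\cC^\beta(\K_5)}\|g\|_{L^1(\K_5)}$. In the same way, the right-hand side times $\|\Phi\|_{\cC^r}$ bounds $|\la Pg,\Phi\ra|$, up to a constant, for $\Phi$ supported in $\K\times\K$. Since $\beta\le\alpha_0$ and $\Pi_y=\Pi_x\Gamma_{x,y}$, we have $\sup_t\|\Pi_t\|_{\cC^\beta(\K)}<\infty$. The Cauchy--Schwarz inequality now shows that, a.s., $A_t:=\int_0^tD_s\dd s$ is a germ, each $\la A,\Phi\ra$ is absolutely continuous, and $\int_0^1\|D_t\|_{\beta,\K}\dd t<\infty$. In particular, the last assertion holds.

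  \textit{Step~2: Application of Theorem~\ref{thm:drift}.} Put $F_t:=\Pi_tf_t$. It\^o's product rule in Hilbert spaces~\cite{DPZ}, applied to $\la F_t,\Phi\ra=\la f_t,\Pi_t^\Phi\ra$, gives~\eqref{eq:dynamics}. The first bound in~\eqref{eq:assumption} follows from Proposition~\ref{prop:reconstruction}(iii), applied at each $(t,\omega)$. The second holds with $\nu=1$, because
  \[
    \sum_i|A_{t_{i+1}}-A_{t_i}|_{n,\K}\le2^{-n\kappa}\int_0^1\|D_t\|_{\kappa,\K}\dd t .
  \]
  For $\nu=1$ condition~\eqref{eq:threshold} reads $\gamma+\kappa>0$, so Theorem~\ref{thm:drift} gives the formula and the variation bound. If $\kappa>0$, then~\eqref{eq:increment} and dominated convergence allow us to take the limit under the integral.
\end{proof}

\begin{remark}
  For a constant model and $K=0$, $f_0=0$, Theorem~\ref{thm:ito} reduces to~\eqref{eq:fubini}. In general the motion of the model contributes $P^jf$ to the stochastic integral, and $Qf$ and the It\^o correction $\sum_jP^jH^j$ to the drift. We do not claim that $\Pi H^j$ and $P^jf$ are coherent separately. The coherence of their sum is a conclusion of the theorem.
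\end{remark}

\end{document}
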